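\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The centre of the extended Haagerup subfactor\\ can be counted by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Morrison and Walker \cite{MW} used a computer search to find the simple objects in the centre of the extended Haagerup subfactor \cite{BMPS}, together with their restrictions to the two even parts $EH1$ and $EH2$. We give a short proof of their theorem that needs no computer. All it uses about the subfactor is the pair of principal graphs with their dual data.

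Write $X_0,\dots,X_5$ and $Y_0,\dots,Y_7$ for the simple objects of $EH1$ and $EH2$, labelled as in Section \ref{sec:calc}.

\begin{thm*}
The centre of the extended Haagerup subfactor has 22 simple objects. Their multiplicities in the objects induced from $EH1$ and $EH2$ are as follows, where each of the last four columns stands for four simple objects.
\[
\begin{array}{c|cccccc|cccc}
 & \alpha_1 & \omega_1 & \alpha_2 & \omega_2 & \omega_0 & \alpha_3 & \gamma & \beta & \delta & \epsilon\\ \hline
X_0 & 1&1&1&1&1&1 & 0&0&0&0\\
X_1 & 2&1&1&1&0&0 & 1&1&0&1\\
X_2 & 1&2&1&1&0&3 & 2&2&1&1\\
X_3 & 2&4&4&1&0&2 & 4&3&3&1\\
X_4 & 4&5&2&1&0&3 & 5&3&4&1\\
X_5 & 1&3&2&1&0&2 & 3&1&2&1\\ \hline
Y_0 & 2&1&1&1&1&0 & 0&0&0&0\\
Y_1 & 1&1&1&1&0&1 & 1&1&0&1\\
Y_2 & 2&2&1&1&0&2 & 2&2&1&1\\
Y_3 & 1&4&4&1&0&3 & 4&3&3&1\\
Y_4,\,Y_5 & 3&4&2&1&0&2 & 4&2&3&1\\
Y_6,\,Y_7 & 1&1&0&0&0&1 & 1&1&1&0
\end{array}
\]
\end{thm*}

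The columns are in the order of \cite{MW}, and $\omega_0$ is the unit.

The fusion ring of $EH1$ has three integer-valued characters, and the squares of each sum to only $25$ over the simple objects of the centre. The six summands of the object induced from the unit use up $21$ of this. Every other column is then confined to a small box in a lattice of rank three, and a norm calculation in a cubic field leaves four possibilities. A parity argument transfers the answer to $EH2$. We treat only this subfactor, and not the general algorithm of \cite{MW} or its other examples.

\subsection*{Earlier work}
The idea of combining the inner products of induced objects with divisibility of dimensions (Facts \ref{fact:FI} and \ref{fact:div}) is from \cite{MW}. There a $14$-by-$14$ Gram matrix is built from the full fusion rules and reduced to a $6$-by-$6$ one, whose factorizations are enumerated by machine subject to a further $d$-number test. We need neither that matrix nor that test. Instead we begin from Ostrik's description of the object induced from the unit (Fact \ref{fact:ostrik}), a standard first step in such calculations \cite{Ost,Lar,ABDP}. The names of the 22 objects are those of Gannon and Morrison \cite{GM}, who take the theorem as input in computing the modular data. We know of no earlier proof that avoids the search.

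\section{Fusion categories and induction}
Let $\cC$ be a unitary fusion category of global dimension $D$. Write $F:Z(\cC)\to\cC$ for the restriction functor, which preserves dimensions, and $I$ for its adjoint, induction. The multiplicity of a simple $Z$ in $I(X)$, for $X$ simple, is the multiplicity of $X$ in $F(Z)$. We quote three general results.

\begin{fact}\label{fact:FI}
$F(I(X))\cong\bigoplus_V VXV^*$, where $V$ runs over the simple objects of $\cC$.
\end{fact}
(This is \cite[Proposition 5.4]{ENO}.)

\begin{fact}\label{fact:div}
If $Z\in Z(\cC)$ is simple, then $D/\dim Z$ is an algebraic integer.
\end{fact}
(Apply \cite[Lemma 1.2]{EG} to $Z(\cC)$, which is modular of dimension $D^2$ \cite{Mug}.)

Suppose for the next two statements that $K(\cC)$ is commutative and that every simple object is self-dual. We regard a character $\chi:K(\cC)\to\bbC$ as the vector of its values on the simple objects. Its \textbf{formal codegree} is $f_\chi=\chi\cdot\chi=\sum_V\chi(V)^2$. For $Z$ in the centre we abbreviate $\chi(F(Z))$ to $\chi(Z)$.

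\begin{fact}\label{fact:ostrik}
$I(\one)$ is a sum of pairwise non-isomorphic simple objects, one for each character $\chi$. The summand for $\chi$ has dimension $D/f_\chi$.
\end{fact}
(This is the commutative case of \cite[Theorem 2.13]{Ost}.)

\begin{lem}\label{lem:orth}
For characters $\chi$ and $\psi$, the sum $\sum_Z\chi(Z)\psi(Z)$ over the simple objects of $Z(\cC)$ is $f_\chi^2$ if $\chi=\psi$, and $0$ otherwise.
\end{lem}
\begin{proof}
By adjunction and Fact \ref{fact:FI}, the sum is
\[
\sum_X\chi(F(I(X)))\,\psi(X)=f_\chi\sum_X\chi(X)\psi(X)=f_\chi\,(\chi\cdot\psi).
\]
Characters are common eigenvectors of the real symmetric fusion matrices, so distinct ones are orthogonal.
\end{proof}

Now let $\cC_1$ and $\cC_2$ be the even parts of a finite depth subfactor. The centre of the subfactor is the centre of its 2-category of bimodules. An object $Z$ has components $F_a(Z)\in\cC_a$, with isomorphisms $F_a(Z)\,U\cong U\,F_b(Z)$ for each $a$--$b$ bimodule $U$. Each $F_a$ identifies this centre with $Z(\cC_a)$ \cite[Theorem 2.5.1]{KZ}. Write $I_a$ for the adjoint of $F_a$.

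\begin{lem}\label{lem:trace}
If $U$ is an $a$--$b$ bimodule and $V$ is a $b$--$a$ bimodule, where possibly $a=b$, then $I_a(UV)\cong I_b(VU)$.
\end{lem}
\begin{proof}
For every $Z$,
\begin{align*}
\Hom(F_a(Z),UV)&\cong\Hom(U^*F_a(Z),V)\\
&\cong\Hom(F_b(Z)\,U^*,V)\cong\Hom(F_b(Z),VU).\qedhere
\end{align*}
\end{proof}

\section{Arithmetic}
Let $\theta\approx2.651$ be the positive root of the irreducible polynomial $x^3-x^2-4x-1$, one of Shanks' simplest cubics \cite{Sha}. Substitution shows that its other roots are $-1/(1+\theta)$ and $-(1+\theta)/\theta$. Put
\[
u=\theta^2+\theta,\qquad \pi=\theta^2+\theta+1 .
\]
The other conjugates of $\pi$ are then $\pi/(1+\theta)^2$ and $\pi/\theta^2$. Reducing by $\theta^3=\theta^2+4\theta+1$ gives
\begin{equation}\label{eq:reduce}
\begin{gathered}
u\theta=2\theta^2+4\theta+1,\qquad \theta^4=1+5u,\qquad(1+\theta)^4=1+5u+5u\theta,\\
\pi^2=10\theta^2+15\theta+4,\qquad \pi^3=13(8\theta^2+13\theta+3)=13u^2 .
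\end{gathered}
\end{equation}
We also use two polynomial identities, Newton's formulas for the power sums of $1$, $\theta$ and $-1-\theta$:
\begin{equation}\label{eq:newton}
1+\theta^4+(1+\theta)^4=2\pi^2,\qquad 1+\theta^8+(1+\theta)^8=2\pi^4+8\pi u^2 .
\end{equation}

Let $N$ and $\Tr$ be the norm and trace of $\bbQ(\theta)$ over $\bbQ$. We have $\Tr\theta=1$, $\Tr\theta^2=9$, and, for integers $i$ and $j$,
\begin{equation}\label{eq:norm}
N(i\theta+j)=i^3-4i^2j+ij^2+j^3 .
\end{equation}
Thus $\theta$, $\theta+1$ and $u$ are units, and $N(\pi)=\pi^3/u^2=13$.

\begin{lem}\label{lem:divisors}
Let $k,i,j$ be integers of absolute value at most $2$. Suppose that $z=k\pi^2+5u(i\theta+j)$ is positive and that $5\pi^2/z$ is an algebraic integer. Then $(k,i,j)$ is $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ or $(0,1,1)$.
\end{lem}
\begin{proof}
Suppose $k=0$. Then $N(i\theta+j)$ divides $N(\pi^2)=169$, so it is prime to $5$. Modulo $5$ the form \eqref{eq:norm} is $(i+j)(i+2j)(i-2j)$. Hence one of $i$, $j$, $i-j$ is divisible by $5$, and so is zero. Therefore $i\theta+j$ is a positive integer $n$ times one of the units $1$, $\theta$, $\theta+1$. Since $n^3$ divides $169$, we have $n=1$.

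Suppose $k\neq0$. By \eqref{eq:reduce} we can write $z=-k+5v$, where
\[
v=k(2\theta^2+3\theta+1)+u(i\theta+j),\qquad \Tr v=24k+25i+10j .
\]
It follows that
\[
N(z)\equiv-k^3+5k^2\Tr v\equiv-6k^3\pmod{25}.
\]
This residue is $\pm6$ if $|k|=1$, and $\pm2$ if $|k|=2$. In particular $N(z)$ is prime to $5$. It divides $N(5\pi^2)=5^3\,13^2$, so it is $\pm1$, $\pm13$ or $\pm169\equiv\mp6$. Hence $|k|=1$ and $|N(z)|=169$.

Now $k\pi^2/z=v\cdot(5\pi^2/z)-\pi^2$ is an algebraic integer of norm $\pm1$, that is, a unit. So $\pi^2$ divides $z$, and hence divides $5u(i\theta+j)$. Taking norms, $169$ divides $N(i\theta+j)$. But $|N(i\theta+j)|\le56$ by \eqref{eq:norm}, so $i=j=0$. Positivity gives $k=1$.
\end{proof}

\section{Calculations}\label{sec:calc}
We label the even vertices of the extended Haagerup principal graphs \cite{BMPS} as follows.
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(7,0)--(8,0.5) (7,0)--(8,-0.5) (9,0.9)--(8,0.5)--(9,0.1);
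\foreach \r in {0,1,2,3}{
  \fill (2*\r,0) circle (2.5pt) node[above] {$X_{\r}$};
  \filldraw[fill=white] (2*\r+1,0) circle (2.5pt);
}
\node[above] at (1,0) {$\rho$};
\fill (8,0.5) circle (2.5pt) node[above] {$X_4$};
\fill (8,-0.5) circle (2.5pt) node[right] {$X_5$};
\filldraw[fill=white] (9,0.9) circle (2.5pt);
\filldraw[fill=white] (9,0.1) circle (2.5pt);
\begin{scope}[yshift=-2.2cm]
\draw (0,0)--(7,0)--(8,0.5)--(10,0.5) (7,0)--(8,-0.5)--(10,-0.5);
\foreach \r in {0,1,2,3}{
  \fill (2*\r,0) circle (2.5pt) node[above] {$Y_{\r}$};
  \filldraw[fill=white] (2*\r+1,0) circle (2.5pt);
}
\node[above] at (1,0) {$\rho$};
\fill (8,0.5) circle (2.5pt) node[above] {$Y_4$};
\fill (8,-0.5) circle (2.5pt) node[below] {$Y_5$};
\filldraw[fill=white] (9,0.5) circle (2.5pt);
\filldraw[fill=white] (9,-0.5) circle (2.5pt);
\fill (10,0.5) circle (2.5pt) node[above] {$Y_7$};
\fill (10,-0.5) circle (2.5pt) node[below] {$Y_6$};
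\end{scope}
\end{tikzpicture}
\end{center}
The objects $X_0$ and $Y_0$ are the units. All the even objects are self-dual, except that $Y_6^*=Y_7$. In both graphs the white vertices are the six simple $1$--$2$ bimodules $U$. The neighbours of $U$ are the summands of $U\rho^*$ in the first graph, and of $\rho^*U$ in the second.

We work with $\cC=EH1$ until the last proposition, and identify $K(\cC)$ with $\bbZ^6$ using the basis $X_0,\dots,X_5$. Since $X_1=\rho\rho^*-X_0$, right multiplication by $X_1$ has matrix
\[
\begin{pmatrix}
0&1&0&0&0&0\\
1&1&1&0&0&0\\
0&1&1&1&0&0\\
0&0&1&1&1&1\\
0&0&0&1&2&1\\
0&0&0&1&1&0
\end{pmatrix}.
\]
The vectors
\begin{align*}
\chi_1&=(1,\,1,\,-1,\,-1,\,1,\,0),\\
\chi_2&=(1,\,0,\,-1,\,1,\,-1,\,1),\\
\chi_3&=(1,\,-1,\,1,\,-1,\,0,\,1),\\
d&=(1,\ \theta^2-\theta-1,\ \theta^2,\ \theta^2+2\theta+1,\ \theta^2+3\theta+1,\ \theta^2+\theta-1)
\end{align*}
are eigenvectors, each with its second entry as eigenvalue. (For $d$, use $(\theta^2-\theta-1)\theta=3\theta+1$.) Together with the two other Galois conjugates of $d$, they give six distinct eigenvalues. So $K(\cC)\otimes\bbC=\bbC[X_1]\cong\bbC^6$ is commutative. A character is an eigenvector with first entry $1$, so these six vectors are the characters, and the positive one, $d$, is $\dim$.

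Expanding $d\cdot d$ as a polynomial in $\theta$ gives
\[
D=5(\theta^2+\theta+1)^2=5\pi^2 .
\]
The formal codegrees are therefore $D$, $D/(1+\theta)^4$, $D/\theta^4$, $5$, $5$, $5$. In particular $\sum_Z\chi_a(Z)^2=25$ for $a=1,2,3$, by Lemma \ref{lem:orth}.

We will express every column using the $\chi_a$ and the four vectors below. On each of them the three characters $\chi_a$ agree, and the dimensions follow from \eqref{eq:reduce}.
\[
\begin{array}{l|c|c}
 & \chi_a & \dim\\ \hline
v_0=(1,0,0,0,0,0) & 1 & 1\\
v_\beta=(0,1,2,3,3,1) & -1 & \pi^2\\
v_\delta=(0,0,1,3,4,2) & 0 & 5u\theta\\
v_\epsilon=(0,1,1,1,1,1) & 0 & 5u
\end{array}
\]

\begin{prop}\label{prop:six}
$I(\one)=\omega_0\oplus\omega_1\oplus\omega_2\oplus\alpha_1\oplus\alpha_2\oplus\alpha_3$, where the summands are simple and
\[
F(\omega_0)=v_0,\quad F(\omega_1)=v_0+v_\delta+v_\epsilon,\quad F(\omega_2)=v_0+v_\epsilon,\quad F(\alpha_a)=v_\beta+\chi_a .
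\]
\end{prop}
\begin{proof}
By Fact \ref{fact:ostrik} there are six summands $Z$, of dimensions $1$, $(1+\theta)^4$, $\theta^4$, $\pi^2$, $\pi^2$, $\pi^2$, and each $F(Z)$ contains $X_0$ once. Let $v$ be, respectively, $v_0$, $v_0+v_\delta+v_\epsilon$, $v_0+v_\epsilon$, $v_\beta$, $v_\beta$, $v_\beta$. By \eqref{eq:reduce}, $F(Z)-v$ has dimension zero.

The kernel of $\dim:\bbQ^6\to\bbQ(\theta)$ is three-dimensional, so it is spanned by the vectors $\chi_a$. Thus $F(Z)=v+\sum_a c_a\chi_a$. The coordinates of $F(Z)-v$ at $X_0$, $X_1$, $X_5$ are $c_1+c_2+c_3$, $c_1-c_3$, $c_2+c_3$, so the $c_a$ are integers. Moreover $\chi_a(Z)=\chi_a(v)+5c_a$ has absolute value at most $5$.

For the first three summands this gives $c_a\in\{0,-1\}$, while the $X_0$ coordinate gives $\sum c_a=0$. So $F(Z)=v$. For the last three it gives $c_a\in\{0,1\}$, while $\sum c_a=1$. So $F(Z)=v_\beta+\chi_a$ for some $a$, and then $\chi_a(Z)=4$. No $a$ occurs twice, because $4^2+4^2>25$.
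\end{proof}

\begin{prop}\label{prop:sixteen}
There are exactly sixteen other simple objects in $Z(\cC)$. Each of $v_\beta$, $v_\delta$, $v_\epsilon$ and $v_\gamma=v_\delta+v_\epsilon$ is the restriction of four of them.
\end{prop}
\begin{proof}
For $a\ne b$, Lemma \ref{lem:orth} gives $\sum_Z(\chi_a(Z)-\chi_b(Z))^2=50$. The objects $\alpha_a$ and $\alpha_b$ contribute $25$ each. So on any simple $Z$ outside $I(\one)$, the three characters $\chi_a$ take a common integer value, say $-k$.

The vector $F(Z)-kv_\beta$ is then orthogonal to $\chi_1,\chi_2,\chi_3$ and $v_0$. These four are independent, since only $v_0$ has nonzero dimension, so their orthogonal complement is spanned by $v_\delta$ and $v_\epsilon$. Hence
\[
F(Z)=kv_\beta+iv_\delta+jv_\epsilon,\qquad \dim Z=k\pi^2+5u(i\theta+j).
\]
The $X_1$ and $X_2$ coordinates show that $i$ and $j$ are integers.

Write $\sum'$ for a sum over the simple objects outside $I(\one)$, and put $\lambda=i\theta+j$. We apply Lemma \ref{lem:orth} to the pairs $(\chi_1,\chi_1)$, $(\chi_1,\dim)$ and $(\dim,\dim)$. Listing first the contribution of the $\omega$'s, found from \eqref{eq:newton}, and then that of the $\alpha$'s, we get
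\begin{align*}
25&=3+18+{\textstyle\sum'}k^2,\\
0&=2\pi^2+2\pi^2-{\textstyle\sum'}k(k\pi^2+5u\lambda),\\
25\pi^4&=(2\pi^4+8\pi u^2)+3\pi^4+{\textstyle\sum'}(k\pi^2+5u\lambda)^2 .
\end{align*}
The first two equations say that $\sum'k^2=4$ and $\sum'k\lambda=0$. Using $\pi^3=13u^2$, the third becomes
\[
25u^2{\textstyle\sum'}\lambda^2=16\pi^4-8\pi u^2=200\pi u^2,
\]
that is, $\sum'(i\theta+j)^2=8(\theta^2+\theta+1)$. As $1,\theta,\theta^2$ are independent over $\bbQ$,
\begin{equation}\label{eq:sums}
{\textstyle\sum'}k^2=4,\qquad{\textstyle\sum'}i^2=8,\qquad{\textstyle\sum'}ij=4,\qquad{\textstyle\sum'}j^2=8 .
\end{equation}

In particular $|k|,|i|,|j|\le2$. By Fact \ref{fact:div} and Lemma \ref{lem:divisors}, $F(Z)$ is one of $v_\beta$, $v_\delta$, $v_\epsilon$, $v_\gamma$. The first and third sums in \eqref{eq:sums} show that $v_\beta$ and $v_\gamma$ occur four times each. The other two then show the same for $v_\delta$ and $v_\epsilon$.
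\end{proof}

We now have the 22 simple objects and the upper half of the table. Write $x_r$ and $y_r$ for the classes of $I_1(X_r)$ and $I_2(Y_r)$ in the Grothendieck group of the centre; these are the rows of the table.

\begin{prop}\label{prop:dual}
With $h=\alpha_1-\alpha_3$, we have
\begin{equation}\label{eq:dual}
\begin{gathered}
y_r=x_r+(-1)^rh\quad(0\le r\le3),\\
y_4=y_5=\tfrac12(x_4+x_5+h),\qquad y_6=y_7=x_4-y_4 .
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{lem:trace} gives $I_1(U\rho^*)\cong I_2(\rho^*U)$ for each white vertex $U$. Reading off the neighbours,
\begin{gather*}
x_r+x_{r+1}=y_r+y_{r+1}\quad(r=0,1,2),\\
x_3+x_4+x_5=y_3+y_4+y_5,\qquad x_4=y_4+y_7=y_5+y_6 .
\end{gather*}
Since $Y_1=\rho^*\rho-Y_0$, the second graph shows that $Y_1Y_6=Y_5$ and $Y_1Y_7=Y_4$. The dual of the latter equation is $Y_6Y_1=Y_4$, so $y_4=y_5$ by Lemma \ref{lem:trace} again. These relations give \eqref{eq:dual} with $h=y_0-x_0$. It remains to find $y_0$.

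The formula for $y_4$ shows that $y_0\equiv x_0+x_4+x_5\pmod2$. By the upper half of the table, $y_0$ therefore has odd coefficients exactly at $\omega_0,\omega_1,\omega_2,\alpha_2$. The squares of its coefficients sum to the multiplicity of $Y_0$ in $F_2(I_2(Y_0))$, which is $8$ by Fact \ref{fact:FI}. Hence
\[
y_0=\omega_0+\omega_1+\omega_2+\alpha_2+2Z
\]
for a fifth simple object $Z$. This $Z$ occurs at least twice in $y_0+y_1=x_0+x_1$, and the only candidate is $\alpha_1$. Thus $h=\alpha_1-\alpha_3$.
\end{proof}

Substituting the rows $x_r$ into \eqref{eq:dual} gives the lower half of the table, and the theorem is proved.

\end{document}
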